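\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vp}{\varepsilon}

\begin{document}
\title[James theorems and the sampling problem]{James theorems and the sampling problem for continuous Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisner and Freeman extended James' theorems on unconditional bases to measurable continuous Schauder frames of separable Banach spaces over $\sigma$-finite measure spaces. We prove these theorems for every Banach space and every measure space, assuming only that the reconstruction integrals exist. In this generality, shrinking is equivalent to the Asplund property and boundedly complete to the Radon--Nikod\'ym property. We then solve their sampling problem. Every infinite dimensional separable space with a continuous Schauder frame, including $\ell_2$, has a normalized one for which no sampling has an invertible frame operator. If weights are allowed, then all continuous Schauder frames of the space can be sampled if and only if it does not contain $\ell_1$.
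\end{abstract}

\maketitle

\section{Introduction}

A measurable family $(x_t)_{t\in M}$ in a Hilbert space, indexed by a measure space $(M,\Sigma,\mu)$, is a {\em continuous frame} if $\int_M|\langle x,x_t\rangle|^2d\mu(t)$ is equivalent to $\|x\|^2$. Ordinary frames are the case of counting measure. The frame inequality leads to a formula which recovers each vector from its coefficients, and it is this formula which carries over to a Banach space $X$. A sequence $(x_j,f_j)$ in $X\times X^*$ is a {\em Schauder frame} if $x=\sum_j f_j(x)x_j$ for every $x\in X$, and it is {\em unconditional} if these series converge unconditionally. Eisner and Freeman \cite{EF} call a measurable map $t\mapsto(x_t,f_t)\in X\times X^*$ a {\em continuous Schauder frame} if
\begin{equation}\label{E:rec}
x=\int_M f_t(x)x_t\,d\mu(t)\quad\textrm{ for all }x\in X.
\end{equation}
Here the integral is a Pettis integral, $X$ is separable, and $\mu$ is $\sigma$-finite. The related continuous framings were studied in \cite{LLH}.

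James \cite{Ja} proved that an unconditional basis is shrinking if and only if the space does not contain $\ell_1$, that it is boundedly complete if and only if the space does not contain $c_0$, and that it has both properties if and only if the space is reflexive. These theorems were extended to unconditional Schauder frames in \cite{L} and \cite{CLS}, and to continuous Schauder frames in \cite[Theorems 3.5, 3.9, 3.10]{EF}. Recently, Freeman, Hu, Liu, and Shen \cite{FHLS} proved versions for projection-valued measures satisfying a localization condition. They also showed that $L_1[0,1]$ has no continuous Schauder frame, and they obtained the Radon--Nikod\'ym property from the absence of $c_0$ in their study of frames of separable spaces.

We prove the three James theorems with no hypothesis other than \eqref{E:rec}. The Banach space and the measure space are arbitrary, and neither $x_t$ nor $f_t$ is assumed to be measurable. The difficulty is that in a nonseparable space an indefinite Pettis integral need not have relatively compact range \cite{FT}. In Section \ref{S:P} we show that the reconstruction formula itself rules this out. As a result, every separable subspace of $X$ lies in a complemented separable subspace with an unconditional Schauder frame, and $X$ is automatically separable if $\mu$ is $\sigma$-finite. In Section \ref{S:J} we prove the James theorems, adding the Asplund and Radon--Nikod\'ym properties to the lists of equivalent conditions (Theorems \ref{T:l1}, \ref{T:c0}, and \ref{T:refl}).

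We also determine when a discrete frame can be taken from the continuous frame itself. Freeman and Speegle \cite{FS} proved that every bounded continuous frame of a Hilbert space can be sampled to give a frame, and Bownik \cite{B} showed that the frame operator can nearly be preserved up to a scalar. Eisner and Freeman asked in which Banach spaces every bounded continuous Schauder frame can be sampled, and in which spaces this fails \cite[Problem 6.1]{EF}. They pointed out that the answer was unknown even for $\ell_2$. In Section \ref{S:S} we prove that it fails in every infinite dimensional separable space which has a continuous Schauder frame at all, even if the sampled frame operator is only required to be surjective (Theorem \ref{T:no}). In Section \ref{S:W} we allow the samples to be weighted, and find that the only obstruction is then a copy of $\ell_1$ (Theorem \ref{T:w}).

\section{The Pettis integral and frames over arbitrary measure spaces}\label{S:P}

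Throughout, $X$ is a nonzero real or complex Banach space with closed unit ball $B_X$, and $(M,\Sigma,\mu)$ is any measure space. All subsets of $M$ that we use belong to $\Sigma$. We write $g\otimes y$ for the operator $x\mapsto g(x)y$. A function $F:M\to X$ is {\em Pettis integrable} if $f\circ F$ is integrable for all $f\in X^*$, and for each $E\in\Sigma$ there is a vector $\int_EF\,d\mu\in X$ on which every $f\in X^*$ takes the value $\int_Ef\circ F\,d\mu$. By the Orlicz--Pettis theorem, $E\mapsto\int_EF\,d\mu$ is countably additive in norm.

\begin{defn}
A map $t\mapsto(x_t,f_t)\in X\times X^*$ is a {\em continuous Schauder frame} of $X$ if for every $x\in X$ the function $t\mapsto f_t(x)x_t$ is Pettis integrable and has integral $x$ over $M$. We put
$$K_t=f_t\otimes x_t\quad\textrm{ and }\quad P_Ex=\int_EK_tx\,d\mu(t).$$
\end{defn}

Fix such a frame for the rest of this section. The bilinear map which sends $(x,f)$ to the function $f(K_tx)\in L_1(\mu)$ has closed graph in each variable, and is therefore bounded. Thus, as in \cite[Lemma 2.5]{EF}, there is a least $B$, which we call the {\em unconditionality constant}, such that
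$$\int_M|f(K_tx)|\,d\mu(t)\leq B\|x\|\|f\|\quad\textrm{ for all }x\in X,\ f\in X^*.$$
If $(H_n)$ is a disjoint sequence in $\Sigma$ and $|\theta_n|\leq1$, then
\begin{equation}\label{E:disj}
\sup_N\Big\|\sum_{n\leq N}\theta_nP_{H_n}\Big\|\leq B\quad\textrm{ and }\quad \lim_n\|P_{H_n}x\|=0\ \textrm{ for all }x\in X.
\end{equation}

The finite sets of the discrete theory are replaced in \cite{EF} by the sets of finite measure on which $\|K_t\|$ is bounded. As $\|K_t\|$ need not be measurable here, we use a scalar form of this condition.

\begin{defn}
A set $E$ is {\em extra finite} if $\mu(E)<\infty$ and there is a constant $c_E$ such that, for each $x\in X$ and $f\in X^*$, we have $|f(K_tx)|\leq c_E\|x\|\|f\|$ for almost every $t\in E$. The null set may depend on $x$ and $f$. The family $\D$ of extra finite sets is directed by inclusion.
\end{defn}

If $G\subseteq E\in\D$, then $G\in\D$ and $\|P_G\|\leq c_E\mu(G)$. When $X$ is separable, $\|K_t\|$ is the supremum of countably many of the functions $|f(K_tx)|$ with $x\in B_X$ and $f\in B_{X^*}$. In that case $\D$ is the directed set of \cite{EF}, up to null sets.

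\begin{lem}\label{L:net}
Let $m$ be a finitely additive map from $\D$ to a Banach space, with $m(H_n)\to0$ for every disjoint sequence $(H_n)$ in $\D$. Then for each $\vp>0$ there is $E\in\D$ such that $\|m(H)\|\leq\vp$ for all $H\in\D$ disjoint from $E$. In particular, $\lim_{E\in\D}m(E)$ exists.
\end{lem}
\begin{proof}
If there were no such $E$, we could inductively choose disjoint $H_n\in\D$ with $\|m(H_n)\|>\vp$. Given such an $E$, we have $\|m(F)-m(E)\|\leq\vp$ whenever $E\subseteq F\in\D$, so the net is Cauchy.
\end{proof}

We say that $\Omega\in\Sigma$ {\em carries} a subspace $Y\subseteq X$ if $P_Hy=0$ for all $y\in Y$ and all $H\subseteq M\setminus\Omega$.

\begin{lem}\label{L:basic}
The following hold.
\begin{enumerate}
\item Every $\sigma$-finite set is the union of an increasing sequence in $\D$.
\item $P_Hx=\lim_{E\in\D}P_{H\cap E}x$ for all $x\in X$ and $H\in\Sigma$.
\item Every separable subspace of $X$ is carried by a $\sigma$-finite set.
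\end{enumerate}
\end{lem}
\begin{proof}
(1) On a $\sigma$-finite set $\Omega$, the functions $|f(K_tx)|$ with $x\in B_X$ and $f\in B_{X^*}$ have an essential supremum $\kappa$, which is the pointwise supremum of countably many of them. Hence $\kappa(t)\leq\|K_t\|<\infty$ for all $t\in\Omega$. Intersect the sets $\{\kappa\leq n\}$ with sets of finite measure increasing to $\Omega$.

(2) The limit exists by \eqref{E:disj} and Lemma \ref{L:net}. For $f\in X^*$, the integrable function $f(K_tx)$ vanishes off a $\sigma$-finite set. Thus $f(P_{H\cap E}x)\to f(P_Hx)$ by (1), which identifies the limit.

(3) Given $y$, choose $E_n\in\D$ with $\|P_Hy\|\leq1/n$ for all $H\in\D$ disjoint from $E_n$. By (2), $P_Hy=0$ for every $H\in\Sigma$ disjoint from $\bigcup_nE_n$. Now take the union of these sets as $y$ runs through a dense sequence in the subspace.
\end{proof}

The next lemma is the key step. In \cite[Lemma 3.8]{EF}, compactness of $P_E$ is obtained by approximating $K_t$ in norm by countably valued functions. This is not available to us. Instead, we apply the frame expansion to the frame vectors themselves.

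\begin{lem}\label{L:cpt}
For every $E\in\D$, the set $C_E=\{P_Gx:G\subseteq E,\ x\in B_X\}$ is relatively norm compact. In particular, $P_E$ is a compact operator.
\end{lem}
\begin{proof}
Call $E\in\D$ {\em elementary} if there are $u\in X$ and $g\in X^*$ with $|g(K_tu)|\geq1$ for all $t\in E$. For such a set, put
$$\varphi_x(t)=\frac{g(K_tx)}{g(K_tu)}=\frac{f_t(x)}{f_t(u)}\qquad(t\in E,\ x\in X).$$
Then $x\mapsto\varphi_x$ is a bounded operator into $L_\infty(E)$, and $K_tx=\varphi_x(t)K_tu$. The assignment $1_G\mapsto P_Gu$ extends to an operator $R:L_1(E)\to X$ of norm at most $c_E\|u\|$, which satisfies
\begin{equation}\label{E:R}
f(R\varphi)=\int_E\varphi(t)f(K_tu)\,d\mu(t)\quad\textrm{ for all }f\in X^*.
\end{equation}
Thus $P_Gx=R(1_G\varphi_x)$ for $G\subseteq E$. If $y_n\to0$ weakly, then $(\varphi_{y_n})$ is bounded in $L_\infty(E)$ and tends to zero pointwise, so $\|P_Ey_n\|\to0$. That is, $P_E$ is completely continuous.

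Now let $E\in\D$ be arbitrary. A maximal disjoint family of elementary subsets of $E$ of positive measure is countable; call it $(E_k)$. By maximality, each function $f(K_tx)$ vanishes almost everywhere on $E\setminus\bigcup_kE_k$. Hence
$$\sup_{G\subseteq E}\Big\|P_G-\sum_{k\leq n}P_{G\cap E_k}\Big\|\leq c_E\,\mu\Big(\bigcup_{k>n}E_k\Big)\longrightarrow0.$$
This shows that $P_E$ is completely continuous for every $E\in\D$. It also shows that it is enough to prove the lemma for elementary sets.

Let $E$ be elementary, and let $R_\infty:L_\infty(E)\to X$ be the restriction of $R$. It remains to prove that $R_\infty$ is compact. It factors through $L_2(E)$, so it is weakly compact. Therefore $P_FR_\infty$ is compact for all $F\in\D$. Let $(H_n)$ be disjoint in $\D$, and choose $g_n\in B_{X^*}$ with $\|P_{H_n}R_\infty\|\leq2\|g_n\circ P_{H_n}R_\infty\|$. By \eqref{E:R},
$$\|P_{H_n}R_\infty\|\leq2\int_E|(P_{H_n}^*g_n)(K_tu)|\,d\mu(t).$$
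Each integrand is at most $c_EB\|u\|$ almost everywhere. It is also at most $\|P_{H_n}(K_tu)\|$, which tends to zero for every fixed $t$ by \eqref{E:disj}. Dominated convergence gives $\|P_{H_n}R_\infty\|\to0$. By Lemma \ref{L:net}, the net $(P_FR_\infty)_{F\in\D}$ converges in operator norm, and its limit is $R_\infty$ by Lemma \ref{L:basic}(2). Thus $R_\infty$ is compact.
\end{proof}

The operators $P_E$ are usually not projections. We now show that many of them are.

\begin{thm}\label{T:sep}
Let $Y_0\subseteq X$ be a separable subspace and let $\Omega_0\subseteq M$ be $\sigma$-finite. There is a $\sigma$-finite set $\Omega\supseteq\Omega_0$ such that $P_\Omega$ is a projection onto a separable subspace $Y\supseteq Y_0$, and $(P_\Omega x_t,f_t|_Y)_{t\in\Omega}$ is a continuous Schauder frame of $Y$ with unconditionality constant at most $B$. In particular, if $\mu$ is $\sigma$-finite then $X$ is separable.
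\end{thm}
\begin{proof}
Given $Y_n$ and $\Omega_n$, let $Y_{n+1}$ be the closed span of $Y_n$ and the ranges of all $P_G$ with $G\subseteq\Omega_n$. This space is separable by Lemma \ref{L:basic}(1), Lemma \ref{L:cpt}, and countable additivity. Choose a $\sigma$-finite set $\Omega_{n+1}\supseteq\Omega_n$ which carries $Y_{n+1}$.

Let $\Omega=\bigcup_n\Omega_n$ and $Y=\overline{\bigcup_nY_n}$. Then $\Omega$ carries $Y$, so $P_\Omega y=y$ for $y\in Y$. For $G\subseteq\Omega$ and $x\in X$ we have $P_Gx=\lim_nP_{G\cap\Omega_n}x\in Y$. Hence $P_\Omega$ is a projection onto $Y$.

For $y\in Y$, the function $P_\Omega K_ty$ is Pettis integrable in $Y$, and its integral over $G\subseteq\Omega$ is $P_\Omega P_Gy=P_Gy$. So we have a continuous Schauder frame of $Y$. If $f\in X^*$ is a norm preserving extension of $g\in Y^*$, then $g(P_\Omega K_ty)$ and $f(K_ty)$ have the same integral over every $G\subseteq\Omega$. They therefore agree almost everywhere on $\Omega$, which gives the bound $B$. For the last assertion take $\Omega_0=M$.
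\end{proof}

In a separable space we can pass to a discrete frame. Approximation by countably valued functions is a standard device, used for frames in \cite{FS} and \cite{EF}. The point in part (1) below is that the functionals do not have to be approximated.

\begin{thm}\label{T:disc}
Suppose that $X$ is separable, and let $0<\vp<1$.
\begin{enumerate}
\item There are $t_j\in M$ and $g_j\in X^*$ such that $(x_{t_j},g_j)$ is an unconditional Schauder frame of $X$ with unconditionality constant at most $(B+\vp)/(1-\vp)$.
\item Suppose that $t\mapsto K_t$ is Borel measurable for the operator norm and has separable range. This is automatic if $X^*$ is separable. Then there are $t_j\in M$ and $w_j>0$ such that $Sx=\sum_jw_jK_{t_j}x$ converges unconditionally for all $x\in X$, and $\|S-\Id\|\leq\vp$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(u_n)$ be dense in $B_X$ and let $(h_m)\subseteq B_{X^*}$ be a norming sequence. The functions $\|K_t\|=\sup_{m,n}|h_m(K_tu_n)|$ and $\|K_tu_n-y\|=\sup_m|h_m(K_tu_n-y)|$ are measurable. In particular, $t\mapsto K_tu_n$ is Borel measurable. Discard the set on which $K_t=0$. For each remaining $t$, let $(m,n)$ be the first pair, in a fixed enumeration, with $h_m(K_tu_n)\neq0$, and put
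$$z_t=\frac{K_tu_n}{\|K_tu_n\|}\quad\textrm{ and }\quad\varphi_t(x)=\frac{h_m(K_tx)}{h_m(z_t)}.$$
Then $z_t$ is a multiple of $x_t$, $K_t=\varphi_t\otimes z_t$, and $\|\varphi_t\|=\|K_t\|$. The maps $t\mapsto z_t$ and $t\mapsto\varphi_t(x)$ are Borel measurable. If $X^*$ is separable, the formula $\|\varphi_t-g\|=\sup_n|(\varphi_t-g)(u_n)|$ shows that $\varphi_t$ is norm Borel measurable. The hypothesis of (2) then holds.

By Lemma \ref{L:basic}(3) we may assume that $\mu$ is $\sigma$-finite. Partition $M$ into sets $A_k$, $k\geq1$, with $a_k=\int_{A_k}(1+\|K_t\|)\,d\mu<\infty$. Partition each $A_k$ into countably many sets on which $z_t$ has oscillation at most $\vp2^{-k}/(1+a_k)$. Let $(E_j)$ list all the resulting sets of positive measure. Pick $t_j\in E_j$ and put $\psi_j(x)=\int_{E_j}\varphi_t(x)\,d\mu(t)$. Then
$$\sum_j\|P_{E_j}-\psi_j\otimes z_{t_j}\|\leq\sum_j\int_{E_j}\|K_t\|\,\|z_t-z_{t_j}\|\,d\mu(t)\leq\vp.$$
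Since $\sum_jP_{E_j}x=x$ unconditionally, the series $Ux=\sum_j\psi_j(x)z_{t_j}$ converges unconditionally and $\|U-\Id\|\leq\vp$. Moreover, $\sum_j|\psi_j(x)f(z_{t_j})|\leq(B+\vp)\|x\|\|f\|$. Thus $(z_{t_j},\psi_j\circ U^{-1})$ is an unconditional Schauder frame with the required constant. Rescaling each pair proves (1).

For (2), impose the same bound on the oscillation of $K_t$ and let $w_j=\mu(E_j)$. Then $\sum_j\|P_{E_j}-w_jK_{t_j}\|\leq\vp$, and we conclude as before.
\end{proof}

A space has an unconditional Schauder frame if and only if it is isomorphic to a complemented subspace of a space with an unconditional basis \cite{CHL}. Theorem \ref{T:disc} shows that these are also exactly the separable spaces with a continuous Schauder frame. Together with Theorem \ref{T:sep}, it gives the following for all $X$.

\begin{cor}\label{C:loc}
If $X$ has a continuous Schauder frame, then every separable subspace of $X$ is contained in a complemented separable subspace which has an unconditional Schauder frame.
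\end{cor}

\section{Shrinking and boundedly complete frames of arbitrary Banach spaces}\label{S:J}

By Lemma \ref{L:cpt}, $P_E^{**}$ maps $X^{**}$ into $X$ whenever $E\in\D$. This lets us define both properties without further assumptions.

\begin{defn}
A continuous Schauder frame is {\em shrinking} if $\lim_{E\in\D}\|f-P_E^*f\|=0$ for all $f\in X^*$. It is {\em boundedly complete} if the net $(P_E^{**}x^{**})_{E\in\D}$ converges in $X$ for all $x^{**}\in X^{**}$.
\end{defn}

If $K_t$ is strongly measurable, then $P_E$ is a Bochner integral and $P_E^{**}x^{**}=\int_Ex^{**}(f_t)x_t\,d\mu(t)$. So these are the definitions of \cite{EF}.

We use two theorems of Bessaga and Pe\l czy\'nski \cite{BP}. First, in a space not containing $c_0$, a series $\sum z_j$ converges if the sums $\sum_{j\leq N}\pm z_j$ are bounded over all $N$ and all signs. Second, if $X^*$ contains $c_0$ then $X$ contains a complemented copy of $\ell_1$. The other classical theorems used below can be found in \cite{AK}. The implication from (3) to (1) in the next theorem has a counterpart for all operator-valued measures \cite[Proposition 3.2]{FHLS}. It is the converse which needs Section \ref{S:P}.

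\begin{thm}\label{T:l1}
For any continuous Schauder frame of any Banach space $X$, the following are equivalent:
\begin{enumerate}
\item the frame is shrinking,
\item $X$ is Asplund, that is, every separable subspace has separable dual,
\item $\ell_1$ does not embed into $X$,
\item $\ell_1$ is not isomorphic to a complemented subspace of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and let $Y\subseteq X$ be separable. Choose an increasing sequence $(E_k)$ in $\D$ whose union $\Omega$ carries $Y$. Given $f\in X^*$ and $\vp>0$, choose $E\in\D$ with $\|f-P_F^*f\|<\vp$ whenever $E\subseteq F\in\D$. On $Y$ we have
$$P_{E\cup E_k}=P_{E_k}+P_{(E\cap\Omega)\setminus E_k}.$$
The last operator has norm at most $c_E\,\mu((E\cap\Omega)\setminus E_k)$, which tends to zero. Hence $\|(f-P_{E_k}^*f)|_Y\|<2\vp$ for large $k$. By the Hahn--Banach theorem, the restrictions to $Y$ of the elements of $\bigcup_kP_{E_k}^*X^*$ are dense in $Y^*$. Each $P_{E_k}^*$ is compact by Lemma \ref{L:cpt}, so $Y^*$ is separable. This proves (2), and clearly (2) implies (3) and (3) implies (4).

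Assume (4), so that $X^*$ does not contain $c_0$. For $f\in X^*$ and disjoint $(H_n)$, the series $\sum_nP_{H_n}^*f$ converges by \eqref{E:disj}. By Lemma \ref{L:net}, the net $(P_E^*f)_{E\in\D}$ converges in norm. Its weak$^*$ limit is $f$ by Lemma \ref{L:basic}(2), and (1) follows.
\end{proof}

We turn to bounded completeness. The equivalence of (2) and (4) below is classical for Banach lattices \cite[Section 1.c]{LT}, while $L_1[0,1]$ shows that the equivalence with (5) fails for lattices. Our proof of (5) adapts Dunford's argument for boundedly complete bases \cite[Section III.1]{DU}.

\begin{thm}\label{T:c0}
For any continuous Schauder frame of any Banach space $X$, the following are equivalent:
\begin{enumerate}
\item the frame is boundedly complete,
\item $c_0$ does not embed into $X$,
\item $X$ is complemented in $X^{**}$,
\item $X$ is weakly sequentially complete,
\item $X$ has the Radon--Nikod\'ym property.
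\end{enumerate}
\end{thm}
\begin{proof}
Assume (2). For $x^{**}\in X^{**}$ and disjoint $(H_n)$ in $\D$, the series $\sum_nP_{H_n}^{**}x^{**}$ has its terms in $X$, and so converges by \eqref{E:disj}. Lemma \ref{L:net} gives (1). If (1) holds, then $x^{**}\mapsto\lim_{E\in\D}P_E^{**}x^{**}$ is a projection onto $X$ of norm at most $B$, which gives (3).

Suppose that (3) holds and that $Z\subseteq X$ is isomorphic to $c_0$. By Sobczyk's theorem, $Z$ is complemented in every separable space containing it. It is therefore complemented in $X$ by Theorem \ref{T:sep}. Composing the two projections and restricting to $Z^{**}\subseteq X^{**}$, we get a projection of $Z^{**}$ onto $Z$. This contradicts Phillips' theorem that $c_0$ is not complemented in $\ell_\infty$. (The same two theorems are used in \cite[Theorem 3.9]{EF}.) Thus (1), (2), and (3) are equivalent.

Properties (4) and (5) pass to closed subspaces and fail for $c_0$, so each implies (2). Both are determined by the separable subspaces; for (5) see \cite[Section III.3]{DU}. To deduce them from (2), we may therefore assume by Corollary \ref{C:loc} that $X$ has an unconditional Schauder frame $(y_j,g_j)$. Let $C$ be its unconditionality constant.

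Let $(u_n)\subseteq B_X$ be weakly Cauchy and put $\gamma_j=\lim_ng_j(u_n)$. Then $\|\sum_{j\leq N}\pm\gamma_jy_j\|\leq C$, so $u=\sum_j\gamma_jy_j$ exists. For $f\in X^*$, the map $x\mapsto(g_j(x)f(y_j))_j$ is a bounded operator into $\ell_1$. By Schur's theorem the images of the $u_n$ converge in norm, necessarily to $(\gamma_jf(y_j))_j$. Summing the coordinates gives $f(u_n)\to f(u)$, which proves (4).

For (5) it is enough to find a Bochner density for an $X$-valued measure $\nu$ with $\|\nu(A)\|\leq\lambda(A)$ for all $A$, where $\lambda$ is a finite measure \cite[Section III.1]{DU}. Let $\gamma_j$ be the density of $g_j\circ\nu$ with respect to $\lambda$. The function $\sum_{j\leq N}\pm\gamma_jy_j$ is the density of $A\mapsto\sum_{j\leq N}\pm g_j(\nu(A))y_j$, so its norm is at most $C$ almost everywhere. There are only countably many choices of $N$ and signs. Thus $\sum_j\gamma_jy_j$ converges almost everywhere, with partial sums bounded by $C$. Its integral over $A$ is $\sum_jg_j(\nu(A))y_j=\nu(A)$.
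\end{proof}

\begin{thm}\label{T:refl}
For any continuous Schauder frame of any Banach space $X$, the following are equivalent:
\begin{enumerate}
\item the frame is shrinking and boundedly complete,
\item neither $c_0$ nor $\ell_1$ embeds into $X$,
\item $X$ is reflexive.
\end{enumerate}
\end{thm}
\begin{proof}
Theorems \ref{T:l1} and \ref{T:c0} give the equivalence of (1) and (2), and (3) implies (2). Assume (1). Given $x^{**}\in X^{**}$, let $x=\lim_{E\in\D}P_E^{**}x^{**}\in X$. Then $f(x)=\lim_{E\in\D}x^{**}(P_E^*f)=x^{**}(f)$ for all $f\in X^*$, so $x^{**}=x$.
\end{proof}

In \cite[Theorem 3.4]{EF}, shrinking is also characterized by $(f_t,x_t)_{t\in M}$ being a continuous Schauder frame of $X^*$. The following example shows that this statement does not extend to our setting. It also explains why we work with $P_E^{**}$ rather than with the functions $x^{**}(f_t)$.

\begin{example}
Let $X=c_0([0,1])$, and let $M$ consist of two copies of $[0,1]$. On the first use counting measure and the pairs $(e_t,e_t^*)$. On the second use Lebesgue measure and the pairs $(e_0,e_t^*)$. Each $x\in X$ has countable support, so the second copy contributes nothing to \eqref{E:rec}. We obtain a continuous Schauder frame, which is shrinking by Theorem \ref{T:l1}. If $x^{**}\in\ell_\infty([0,1])$ is the indicator of a non-measurable set, then $x^{**}(f_t)e_0^*(x_t)$ is not measurable on the second copy.
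\end{example}

\section{Bounded continuous Schauder frames which cannot be sampled}\label{S:S}

A continuous Schauder frame is {\em bounded} if $\sup_t\|x_t\|$ and $\sup_t\|f_t\|$ are finite. A {\em sampling} is a finite or infinite sequence $(x_{t_n},f_{t_n})$, with repetitions allowed. Asking a sampling to be exactly a Schauder frame is too restrictive. For instance, the pairs $(2e_n,e_n^*)$, each with mass $1/2$, form a continuous Schauder frame of $\ell_2$ with no such sampling. The conclusion of \cite{FS} is that the sampled frame operator is bounded and invertible, and this is the property we consider.

Following \cite{FOSZ}, a sequence $(y_n,g_n)$ is an {\em approximate Schauder frame} if $Sx=\sum_ng_n(x)y_n$ converges for all $x\in X$ and $S$ is an isomorphism of $X$ onto $X$. The convergence may be conditional. Every Schauder frame is an approximate Schauder frame, so our negative results apply to both notions.

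The idea is to replace each vector $y_i$ of a discrete frame by the vertices of a simplex of large dimension centered at $y_i/m_i$, with total mass $m_i$. In the integral, the deviations from the center cancel. A sampling would need about $m_i$ vertices to recover $y_i$, and their deviations would add up to a vector of norm at least of order $\sqrt{m_i}$. We first construct the simplices.

\begin{lem}\label{L:simplex}
Let $X$ be infinite dimensional and let $(D_i)_{i\geq1}$ be positive integers. There are a closed subspace $V$ of infinite codimension and vectors $v_{ij}\in V$, $1\leq j\leq D_i$, such that $\sum_jv_{ij}=0$ for each $i$ and the following hold.
\begin{enumerate}
\item[(a)] For each $i$ and all scalars $(a_j)$,
$$\sum_j|a_j|^2-\frac1{D_i}\Big|\sum_ja_j\Big|^2\leq\Big\|\sum_ja_jv_{ij}\Big\|^2\leq4\sum_j|a_j|^2.$$
\item[(b)] If $v_i\in\operatorname{span}_j v_{ij}$ and only finitely many $v_i$ are nonzero, then $\|v_p\|\leq4\|\sum_iv_i\|$ for every $p$.
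\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be the closed span of the even terms of a basic sequence, and fix $\vp_i>0$ with $\prod_i(1+\vp_i)\leq2$. We choose finite dimensional spaces $V_i\subseteq V$ inductively. By Mazur's argument there is a subspace $V'$ of finite codimension in $V$ with $\|u\|\leq(1+\vp_i)\|u+v\|$ for all $u\in V_1+\dots+V_{i-1}$ and $v\in V'$. By Dvoretzky's theorem there is $T_i:\ell_2^{D_i}\to V'$ with $\|a\|_2\leq\|T_ia\|\leq2\|a\|_2$. Let $V_i$ be its range, and put $v_{ij}=T_i(e_j-D_i^{-1}\sum_ke_k)$. These vectors sum to zero and satisfy (a). The partial sum projections on $\sum_iV_i$ have norm at most $2$, which gives (b).
\end{proof}

\begin{thm}\label{T:no}
Let $X$ be an infinite dimensional separable Banach space with a continuous Schauder frame. Then $X$ has a continuous Schauder frame $(x_t,f_t)_{t\in[0,\infty)}$ with respect to Lebesgue measure, which is piecewise constant, satisfies $\|x_t\|=\|f_t\|=1$ for all $t$, and has the following property. If $t_n\in[0,\infty)$, $\inf_nw_n>0$, and
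$$Sx=\sum_nw_nf_{t_n}(x)x_{t_n}$$
converges for every $x\in X$, then $S$ is not surjective. In particular, no sampling is an approximate Schauder frame.
\end{thm}
\begin{proof}
By Theorem \ref{T:disc}, $X$ has an unconditional Schauder frame $(y_i,g_i)_{i\geq1}$, and we may assume that $\|g_i\|=1$. Choose $m_i\geq1$ and then integers $D_i$ with
$$\|y_i\|/m_i\leq4^{-i}\quad\textrm{ and }\quad D_i\geq4^im_i^2.$$
Take $V$ and $(v_{ij})$ from Lemma \ref{L:simplex}, and put $z_{ij}=y_i/m_i+v_{ij}$. Since $\sqrt3/2\leq\|v_{ij}\|\leq2$, we have $1/2\leq\|z_{ij}\|\leq3$. Divide $[0,\infty)$ into consecutive intervals $I_{ij}$ of length $m_i\|z_{ij}\|/D_i$, and define
$$x_t=z_{ij}/\|z_{ij}\|\quad\textrm{ and }\quad f_t=g_i\qquad\textrm{ for }t\in I_{ij}.$$

We first check that this is a continuous Schauder frame. If $|\theta_j|\leq1$, then (a) gives
\begin{equation}\label{E:small}
\Big\|\frac{m_i}{D_i}\sum_j\theta_jv_{ij}\Big\|\leq\frac{2m_i}{\sqrt{D_i}}\leq2^{1-i}.
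\end{equation}
Hence for $x\in X$ and $f\in X^*$,
$$\int_0^\infty|f_t(x)f(x_t)|\,dt\leq\sum_i|g_i(x)f(y_i)|+\sum_i2^{1-i}\|x\|\|f\|<\infty.$$
For a measurable set $E$, let $\theta_{ij}=|E\cap I_{ij}|/|I_{ij}|$. The series
$$\sum_ig_i(x)\Big(\Big(\frac1{D_i}\sum_j\theta_{ij}\Big)y_i+\frac{m_i}{D_i}\sum_j\theta_{ij}v_{ij}\Big)$$
converges in norm by unconditionality and \eqref{E:small}. Its sum is the Pettis integral of $f_t(x)x_t$ over $E$. For $E=[0,\infty)$ the sum is $x$, because $\sum_jv_{ij}=0$.

Now let $(t_n)$ and $(w_n)$ be as in the statement. A finite sampling gives an operator of finite rank, so assume that the sampling is infinite. If $t_n\in I_{ij}$, then the $n$th term of $S$ is $b_n\,g_i\otimes z_{ij}$ with $b_n=w_n/\|z_{ij}\|$. After multiplying $S$ by a constant, we may assume that $b_n\geq1$ for all $n$. Let $S_n$ be the partial sums, with $S_0=0$. By uniform boundedness there is $C$ with $\|S_n-S_{n'}\|\leq C$ for all $n,n'$. In particular, $b_n\leq2C$.

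Each $I_{ij}$ contains $t_n$ for only finitely many $n$. Indeed, otherwise the terms of $Sx$ would not tend to zero when $g_i(x)\neq0$. Choose $L$ with
$$2^L\geq16(C+2)^2+4,$$
and then $N$ so that no $t_n$ with $n>N$ lies in an interval $I_{ij}$ with $i\leq L$. For $n\geq N$, let $k_{ij}(n)$ be the sum of those $b_r$ with $N<r\leq n$ and $t_r\in I_{ij}$. Put $k_i(n)=\sum_jk_{ij}(n)$ and $v_i(n)=\sum_jk_{ij}(n)v_{ij}$. Then
\begin{equation}\label{E:split}
S_n-S_N=\sum_i\frac{k_i(n)}{m_i}\,g_i\otimes y_i+\sum_ig_i\otimes v_i(n),
\end{equation}
and both sums are finite.

We claim that $k_i(n)\leq2^i$ for all $i$ and $n$. If not, consider the first $n$ at which this fails, and let $p>L$ be the index for which it fails. Then
$$2^p<k_p(n)\leq2^p+2C\leq2^{p+1},$$
while $k_i(n)\leq2^i$ for $i\neq p$. The first sum in \eqref{E:split} thus has norm at most $\sum_i2^{i+1}4^{-i}=2$, so the second has norm at most $C+2$. By (b), $|g_p(x)|\,\|v_p(n)\|\leq4(C+2)\|x\|$ for all $x$, and hence $\|v_p(n)\|\leq4(C+2)$. On the other hand, each $k_{pj}(n)$ is either zero or at least one, and $D_p\geq4^p$. Therefore (a) gives
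$$\|v_p(n)\|^2\geq\sum_jk_{pj}(n)^2-\frac{k_p(n)^2}{D_p}\geq k_p(n)-4>2^L-4\geq16(C+2)^2.$$
This contradiction proves the claim.

Let $k_i=\lim_nk_i(n)\leq2^i$, and let $q:X\to X/V$ be the quotient map. Applying $q$ to \eqref{E:split} and letting $n\to\infty$, we obtain
$$qS=qS_N+\sum_i\frac{k_i}{m_i}\,g_i\otimes qy_i.$$
The $i$th term has norm at most $2^{-i}$, so $qS$ is compact. As $X/V$ is infinite dimensional, $qS$ is not surjective. Thus $S$ is not surjective.
\end{proof}

For $X=\ell_2$ one may start with $(y_i,g_i)=(e_i,e_i^*)$. Then $\int|f_t(e_i)|^2dt\geq m_i/2\to\infty$, so $(f_t)$ has no upper frame bound and \cite{FS} does not apply. We can now give the full answer to \cite[Problem 6.1]{EF}.

\begin{cor}\label{C:sample}
Let $X$ be a separable Banach space with a continuous Schauder frame. Every bounded continuous Schauder frame of $X$ can be sampled to give an approximate Schauder frame if and only if $X$ is finite dimensional.
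\end{cor}
\begin{proof}
One direction is Theorem \ref{T:no}. Suppose that $X$ is finite dimensional. By \eqref{E:rec}, a linear functional on the space of operators which vanishes on every $K_t$ also vanishes on $\Id$. Hence $\Id=\sum_{j\leq n}c_jK_{t_j}$ for some points $t_j$ and scalars $c_j$. The polynomial $\det(\sum_jk_jK_{t_j})$ in the variables $k_j$ is therefore nonzero, and so it is nonzero at some positive integers $k_1,\dots,k_n$. Sample each $t_j$ exactly $k_j$ times.
\end{proof}

\section{Sampling continuous Schauder frames with weights}\label{S:W}

A {\em weighted sampling} is a sequence $(x_{t_n},w_nf_{t_n})$, where the $w_n$ are scalars. Theorem \ref{T:no} shows that positive weights bounded away from zero do not suffice in any infinite dimensional space. With unrestricted weights, we obtain one more condition equivalent to shrinking.

\begin{thm}\label{T:w}
Let $X$ be a separable Banach space with a continuous Schauder frame. The following are equivalent:
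\begin{enumerate}
\item $\ell_1$ does not embed into $X$,
\item for every continuous Schauder frame of $X$ and every $\vp>0$, there are $t_n\in M$ and $w_n>0$ such that $Sx=\sum_nw_nf_{t_n}(x)x_{t_n}$ converges unconditionally for all $x$, and $\|S-\Id\|\leq\vp$,
\item every bounded continuous Schauder frame of $X$ has a weighted sampling which is an approximate Schauder frame.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then $X^*$ is separable by Theorem \ref{T:l1}, and Theorem \ref{T:disc}(2) gives (2). Clearly (2) implies (3).

Suppose that $\ell_1$ embeds into $X$. By Theorem \ref{T:l1} there are operators $J:\ell_1\to X$ and $Q:X\to\ell_1$ with $QJ=\Id$ and $\|J\|\leq1$. Index the unit vector basis of $\ell_1$ as $(e_{ik})_{i\geq0,\,k\geq1}$. Let $(y_i,g_i)_{i\geq1}$ be an unconditional Schauder frame of $X$ with $\|y_i\|=1$, and choose positive integers $m_i$ with $\|g_i\|/m_i\leq2^{-i-1}$. Divide $[0,\infty)$ into consecutive intervals $I_i$ of length $m_i$.

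For $i\geq1$, let $(\varphi_{ik})_{k\geq1}$ list the step functions $\varphi$ on $I_i$, with rational breakpoints and rational (or complex rational) values, such that
$$|\varphi|\leq1,\qquad\int_{I_i}\varphi\,dt=0,\qquad\int_{I_i}|\varphi|\,dt\leq2^{-i}.$$
For every finitely supported scalar function $c$ on $I_i$ we have
\begin{equation}\label{E:norming}
\sup_k\Big|\sum_{t\in I_i}c(t)\varphi_{ik}(t)\Big|=\sum_{t\in I_i}|c(t)|.
\end{equation}
Indeed, we may give $\varphi$ a value close to $|c(t)|/c(t)$ on a short interval around each point $t$ of the support, and the opposite value on an equally short interval elsewhere.

For $t\in I_i$, define $h_t\in\ell_1^*$ by $h_t(e_{ik})=\varphi_{ik}(t)$ and $h_t(e_{lk})=0$ for $l\neq i$. Put
$$x_t=y_i\quad\textrm{ and }\quad f_t=g_i/m_i+Q^*h_t\qquad\textrm{ for }t\in I_i.$$
For $a\in\ell_1$, the function $h_t(a)$ is measurable, has integral zero over $I_i$, and satisfies $\int_{I_i}|h_t(a)|\,dt\leq2^{-i}\|a\|$. Hence $h_t(Qx)x_t$ is Bochner integrable with integral zero. The function which equals $g_i(x)y_i/m_i$ on $I_i$ is Pettis integrable with integral $x$, by unconditionality. Thus $(x_t,f_t)$ is a bounded continuous Schauder frame.

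Suppose that $Sx=\sum_nw_nf_{t_n}(x)x_{t_n}$ converges for all $x$, and let $C$ bound the norms of the partial sums $S_n$. Fix $n$, and let $c(t)$ be the sum of those $w_r$ with $r\leq n$ and $t_r=t$. Put
$$W=\max_i\sum_{t\in I_i}|c(t)|\quad\textrm{ and }\quad A_n=\sum_i\Big(\sum_{t\in I_i}c(t)\Big)\frac{g_i}{m_i}\otimes y_i.$$
Then $\|A_n\|\leq W/2$, and for $i\geq1$ we have
$$(S_n-A_n)Je_{ik}=\Big(\sum_{t\in I_i}c(t)\varphi_{ik}(t)\Big)y_i.$$
By \eqref{E:norming}, $W\leq\|S_n-A_n\|\leq C+W/2$, so $W\leq2C$. It follows that every $A_n$ maps $B_X$ into the compact set $\{\sum_i\alpha_iy_i:|\alpha_i|\leq C2^{-i}\}$. On the infinite dimensional space $Z=\overline{\operatorname{span}}_k\,Je_{0k}$ we have $S_n=A_n$ for all $n$. Thus $S|_Z$ is compact, and $S$ is not an isomorphism. This shows that (3) fails.
\end{proof}

In this construction $f_t$ is only weak$^*$ measurable. That is unavoidable, since by Theorem \ref{T:disc}(2) a strongly measurable frame can always be sampled with weights.

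For separable spaces with a continuous Schauder frame, the three forms of discretization are now settled. The vectors alone can always be sampled. The pairs can always be sampled with weights exactly when $X$ does not contain $\ell_1$, and without weights exactly when $X$ is finite dimensional. For nonseparable spaces, we have obtained discrete frames only on complemented separable subspaces. The proof of Theorem \ref{T:disc} adds up the errors made on the pieces of a partition, and this cannot be done for uncountably many pieces. We leave the following open.

\begin{problem}
If a nonseparable Banach space has a continuous Schauder frame, must it have one with respect to the counting measure on some set?
\end{problem}

\end{document}
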